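\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The path Tur\'an number $p(4)$ for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$ on the positive integers, write $G_n$ for the subgraph induced by $\{1,\dots,n\}$. The path Tur\'an number $p(k)$ is the supremum of $\liminf e(G_n)/n^2$ over the graphs with no increasing path of length $k$. Czipszer, Erd\H{o}s, and Hajnal found $p(2)$ and $p(3)$ in 1962. Erd\H{o}s conjectured that $p(4)=\frac3{16}$. Peng and Timmons disproved this, showed that $p(4)\le\frac14$, and asked for the exact value. We determine it. The answer is given by an explicit transcendental equation, and numerically $p(4)\approx0.18987$. It is attained by a self-similar graph built from four repeating phases.
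\end{abstract}

\section{Introduction}

Throughout, $G$ is a graph on $\{1,2,\dots\}$ and $G_n$ is the subgraph induced by its first $n$ vertices. We call $G$ \emph{$I_k$-free} if it has no path $i_1i_2\dots i_{k+1}$ with $i_1<\dots<i_{k+1}$. The \emph{path Tur\'an number} is
\[
p(k)=\sup\Big\{\liminf_{n\to\infty}\frac{e(G_n)}{n^2}: G\text{ is $I_k$-free}\Big\}.
\]

\begin{theorem}[Czipszer, Erd\H{o}s, Hajnal \cite{CEH}]
We have $p(k)\ge\frac14(1-\frac1k)$, with equality for $k=2$ and $k=3$.
\end{theorem}

Erd\H{o}s conjectured that equality always holds. Dudek and R\"odl \cite{DR} refuted this for $k=16$ and $k\ge162$, and Peng and Timmons \cite{PT} did so for $4\le k\le15$. To our knowledge, the following are the best previous bounds in the first open case.

\begin{theorem}[Peng, Timmons \cite{PT}]
We have $\frac3{16}+\frac1{584064}\le p(4)\le\frac14$.
\end{theorem}

Finding $p(4)$ is posed as an open problem in \cite{PT}, and we solve it here. For $\frac38<\theta\le\frac12$ and $\alpha,\beta>0$, put $\omega=\sqrt{\theta-1/4}$, $\chi=\arccos(\frac1{2\theta}-1)$, $h=\alpha+\beta$, and
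\begin{align*}
F(\theta,\alpha,\beta)={}&\frac{\cosh\frac h2\,\big(\cos\omega h+\cos(\chi-\omega\beta)\big)-1-\cos(\chi+\omega\alpha)}{\omega\sin\omega h}\\
&-2\sinh\frac h2-e^{\beta/2}-\frac{1-\theta}{\theta}e^{-\beta/2}.
\end{align*}
Let $\theta^*$ be the largest $\theta$ for which $F(\theta,\alpha,\beta)\ge0$ for some $\alpha,\beta>0$ with $\alpha+\beta\le\frac32$.

\begin{theorem}\label{lower}
The number $\theta^*$ exists, and $0.3797<\theta^*<0.382$. There is an $I_4$-free graph with $e(G_n)=\frac12\theta^*n^2+O(n)$.
\end{theorem}

Our main result is that this graph is optimal.

\begin{theorem}\label{upper}
We have $p(4)=\theta^*/2$.
\end{theorem}

In particular $0.18985<p(4)<0.191$. Maximizing $F$ numerically gives $p(4)\approx0.18987$, at $(\alpha,\beta)\approx(0.62,0.59)$. These last approximations are not used in the proofs.

Section \ref{seq} passes from graphs to sequences, as in \cite{DR}, and then to a continuous form of the geometrically growing block sequences of \cite{PT}. Section \ref{lb} proves Theorem \ref{lower}. Section \ref{ub} proves Theorem \ref{upper} by showing that a counterexample with the shortest possible period must have the same form as our construction. Several steps require evaluating elementary functions, and the delicate values are recorded in the Appendix.

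\section{Sequences}\label{seq}

Label each vertex $n$ of an $I_4$-free graph by the number $c_n\in\{1,2,3,4\}$ of vertices on a longest increasing path ending at $n$. Every edge $ij$ with $i<j$ has $c_i<c_j$. Conversely, for any sequence on four symbols, all such pairs form an $I_4$-free graph. It therefore suffices to count increasing pairs in sequences. We call the symbols $1,2$ \emph{low} and $3,4$ \emph{high}.

Fix $\theta$, and for $x,z\in\mathbb R^4$ let
\[
B(x,z)=\sum_{i<j}x_iz_j-\theta\sum_ix_i\sum_jz_j.
\]
A \emph{loop of ratio $R>1$} is a nonzero locally Lipschitz map $x:\mathbb R\to[0,\infty)^4$ with nondecreasing coordinates and $x(r+1)=Rx(r)$. We think of $x_j$ as the number of $j$'s seen so far, and say that $j$ is \emph{used} when $x_j'>0$. Put
\[
t=\sum_jx_j,\qquad \ell_j=B(x,e_j)=\sum_{i<j}x_i-\theta t,\qquad \sigma(r)=\int_{-\infty}^r\sum_j\ell_jx_j'.
\]
Thus $S=\sigma+\theta t^2/2$ counts increasing pairs. The loop is \emph{feasible} if $\sigma\ge0$ everywhere.

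\begin{lemma}\label{loops}
(a) A loop with $\sigma\equiv0$ gives an $I_4$-free graph with $e(G_n)=\theta n^2/2+O(n)$.

(b) If $\frac38<\theta<2p(4)$, then feasible loops exist, and one of them has least ratio.
\end{lemma}

\begin{proof}
For (a), write down $j$ each time $x_j$ passes a positive integer.

For (b), take a sequence with $\liminf S(n)/n^2>\theta/2$ and interpolate its counts $x(n)$ linearly. By compactness there are $n_1<n_2$, with $n_1$ and $R=n_2/n_1$ arbitrarily large, at which the values of $(x(n)/n,S(n)/n^2)$ are arbitrarily close. Repeat the increments of $x$ on $[n_1,n_2]$ at all scales $R^k$. The resulting loop has $\tilde x(n_1)=(x(n_2)-x(n_1))/(R-1)=x(n_1)+o(n_1)$. Hence
\[
\tilde S(t)-\tilde S(n_1)=S(t)-S(n_1)+o(n_1t)\qquad(n_1\le t\le n_2).
\]
Taking $t=n_2$ gives $\tilde S(n_1)=S(n_1)+o(n_1^2)$, so the loop is feasible.

In any loop, $x/t$ is within $O(R-1)$ of a constant, so $S/t^2\le\frac3{16}+O(R-1)$. The ratios of feasible loops are therefore bounded away from $1$. Parametrizing by $t$ and applying the Arzel\`a--Ascoli theorem gives a least ratio.
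\end{proof}

The equation
\begin{equation}\label{ode}
w''=w'-\theta w
\end{equation}
will appear often. Its solutions are $w(0)u+w'(0)v$, where $v(r)=e^{r/2}\sin(\omega r)/\omega$ and $u=v'-v$. While a solution $w$ is positive, $e^{-r}w'$ decreases.

\section{Proof of Theorem 1.3}\label{lb}

\subsection{A Quadratic Form}

Let $0<h<\pi/\omega$, and let $\oint$ denote integration over a period $2h$. For a triple $W=(Y,a,b)$ of periodic Lipschitz functions of $\tau$, put $f=a/2-a'$, $g=b/2+b'$, and
\[
Q(W)=\oint\Big(\frac{Y'^2-\omega^2Y^2}{\theta}+2Y(f+g)-2ag-a^2-b^2\Big).
\]
Given $a$ and $b$, there is a unique periodic $Y$ with
\begin{equation}\label{Y}
Y''+\omega^2Y=\theta(f+g).
\end{equation}
If $W$ satisfies \eqref{Y}, integration by parts shows that the associated bilinear form is
\begin{equation}\label{bil}
Q(W,\tilde W)=\oint\tilde a\,(Y/2+Y'-g-a)+\oint\tilde b\,(Y/2-Y'-f-b).
\end{equation}
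The \emph{reflection} $(Y,b,a)(-\tau)$ has the same value of $Q$ and also satisfies \eqref{Y}.

Let $h=\alpha+\beta$, and let $\Lambda$ be the periodic function with $\Lambda(\tau)=e^{-|\tau-\alpha/2|/2}$ for $|\tau-\alpha/2|\le h$. The \emph{standard triple} has $a(\tau)=\Lambda(\tau)$, $b(\tau)=\Lambda(-\tau)$, and $Y$ given by \eqref{Y}. This $Y$ is even. Write $q=e^{-h/2}$.

\begin{lemma}\label{QF}
The standard triple has $Q=2qF(\theta,\alpha,\beta)$. Moreover $\theta^*$ exists and lies in $(0.3797,0.382)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be periodic, equal to $e^{-r/2}$ on $[0,h]$ and to $0$ on $(h,2h)$. The periodic Green's function of \eqref{Y} is $\Gamma(r)=\cos\omega(r-h)/(2\omega\sin\omega h)$ on $[0,2h]$. Then $Y(\tau)=Y_0(\tau-\frac\alpha2)+Y_0(-\tau-\frac\alpha2)$, where
\[
Y_0(r)=\theta(\Gamma*\varphi)(r)=\varphi(r)-(\Gamma'-\tfrac12\Gamma)(r)+q(\Gamma'-\tfrac12\Gamma)(r-h).
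\]
Using $\sin\chi=\omega/\theta$, direct integration gives
\begin{align*}
\oint\varphi(r)Y_0(r)\,dr&=1-q^2+\frac{(1+q^2)\cos\omega h-2q}{2\omega\sin\omega h},\\
\oint\varphi(r)Y_0(-r-\alpha)\,dr&=\Big(\alpha-\frac1\theta\Big)e^{\alpha/2-h}+\frac{(1+q^2)\cos(\chi-\omega\beta)-2q\cos(\chi+\omega\alpha)}{2\omega\sin\omega h}.
\end{align*}
The sum of these is $\oint Yf$. Also
\begin{equation}\label{ag}
\oint ag=e^{-\alpha/2}+(\alpha-1)e^{\alpha/2-h},\qquad\oint a^2=2(1-q^2).
\end{equation}
By \eqref{bil}, $Q=2\oint(Yf-ag-a^2)=2qF$.

By Wirtinger's inequality, replacing $Y$ by its mean $2\theta(1-q)/(h\omega^2)$ does not decrease $Q$. Hence $F\ge0$ implies
\[
\frac\theta{\omega^2}\ge\Psi:=\frac h2\coth\frac h4+\frac{h\,(2\sinh\frac\beta2+\alpha e^{-\beta/2})}{16\sinh^2\frac h4}.
\]
Let $h\le\frac32$, $\xi=\alpha/h$, and $m=\xi(\beta/2-\beta^2/8)$. Taylor's formula gives
\[
\Psi\ge2+\frac{h^2}{24}-\frac{h^4}{5760}+(1-m)\Big(1-\frac{h^2}{48}\Big)\ge2.9991-m+\frac{(1+m)h^2}{48}.
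\]
This exceeds $2.894$ if $m\le0.105$. Otherwise $(1+m)/48>0.023$, and minimizing a quadratic in $h$ gives
\[
\Psi\ge2.9991-\frac{\xi^2(1-\xi)^2}{0.368+2\xi(1-\xi)^2}>2.894.
\]
Thus $F\ge0$ forces $\theta<0.382$. On the other hand, $F(0.3797,0.6,0.6)>0.0004$. Finally, $\theta/\omega^2<3$, whereas $\Psi\ge3$ when $\alpha\beta=0$ and $\Psi\to3$ as $h\to0$. So $\theta^*$ exists by compactness.
\end{proof}

\subsection{Constructing the Sequence}

Let $\theta=\theta^*$. Then the maximum of $F$ is $0$, and we take the standard triple at a point where it is attained. Define
\[
(d,U,V)=e^{\tau/2}(Y,a,b),\qquad s=d-d',\qquad t=s/\theta,\qquad L=d-V,\qquad H=t-L.
\]
Equation \eqref{Y} becomes $d''-d'+\theta d=\theta(U-U'+V')$, which gives $H'=s-U+U'$.

Starting at $-\alpha/2$, divide each period into four \emph{phases} of lengths $\alpha,\beta,\alpha,\beta$, called $14$, $24$, $23$, $13$. In phase $ij$ we have $U'=U$ if $i=1$ and $U'=0$ if $i=2$. Similarly $V'=V$ if $j=3$ and $V'=0$ if $j=4$. Define $x$ by $x(-\infty)=0$ and
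\[
x'=L'e_i+H'e_j\quad\text{in phase }ij.
\]
By Lemma \ref{loops}(a), the next lemma completes the proof of Theorem \ref{lower}.

\begin{lemma}
The path $x$ is nondecreasing and has $\sigma\equiv0$.
\end{lemma}

\begin{proof}
By reflection, the first claim reduces to $L'\ge0$. We have
\[
Y(0)=\frac\theta{\omega\sin\omega h}\int_0^he^{-r/2}\cos\omega(h-\tfrac\alpha2-r)\,dr.
\]
For fixed $h$ this increases with $\alpha\in[0,h]$, and at $\alpha=0$ it equals $1+(\cos\omega h-q)/(2\omega\sin\omega h)$. The function $\cos\omega h-q-2\omega\sin\omega h$ is concave in $h$, zero at $0$, and positive at $\frac32$. So $Y(0)\ge2$. Since $Y''+\omega^2Y\ge0$, we get $Y\ge Y(0)\cos\omega h>1$, and so $d>\max(U,V)$.

In phase $14$ we have $Y=Y(0)\cos\omega\tau$. Hence $L'=d'>0$ there, and $d'\ge V$ at its start. We now work backwards. In phase $13$, $L$ is a positive solution of \eqref{ode} ending with $L'\ge0$, so $L'\ge0$ throughout. In phase $23$, symmetry makes $L-U$ a multiple of $e^{\tau/2}\cos\omega(\tau-h)$. So $L'$ has constant sign, and it is nonnegative at the end. In phase $24$, $d-U$ is a positive solution of \eqref{ode} ending with $d'\ge V$, so $L'=d'>0$.

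For the second claim let $\rho=Y/2+Y'-g-a$. With $h$ fixed, both $Q$ and $\partial Q/\partial\alpha$ vanish. By \eqref{bil} and symmetry, this says that $\oint a\rho=\oint a'\rho=0$. Thus $\int a\rho=0$ over the half-period where $a$ increases, and also over the other half. Reflecting the second identity, we obtain
\[
\int_{13,\,14}(L'-U')=0,\qquad\int_{23,\,13}(H'-V')=0.
\]
It follows that $x_1=U$ when $i=2$, and $x_3=V$ when $j=4$. Hence $\ell_j=L'$ and $\ell_i=-H'$ in phase $ij$, and $\sigma'=0$.
\end{proof}

\section{Proof of Theorem 1.4}\label{ub}

Suppose that $2p(4)>\theta^*$. Fix $\theta$ with $\theta^*<\theta<\min(2p(4),0.382)$, and let $x$ be a feasible loop of least ratio $R=e^h$. We will show that $h\le\frac32$ and that $x$ comes from a standard triple with $Q=0$. By Lemma \ref{QF}, this contradicts $\theta>\theta^*$. Identities involving derivatives are meant almost everywhere.

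\subsection{Optimality Conditions}

The first lemma is a form of Pontryagin's maximum principle \cite{PMP}, which we prove directly. The vector $z$ is a discounted count of the symbols still to come.

\begin{lemma}\label{pmp}
After a change of parameter, there are locally Lipschitz functions $z\in[0,\infty)^4$ and $\tau$, with $\tau$ nondecreasing, $z(r+1)=Rz(r)$, and $\tau(r+1)=\tau(r)+2h$, such that the following hold for $\psi_j=B(x,e_j)+B(e_j,z)$.
\begin{enumerate}
\item[(i)] $t'+\tau'>0$, $z'=\tau'z-x'$, and $\sigma\tau'=0$.
\item[(ii)] $\max_j\psi_j=0$, and $\psi_jx_j'=0$ for each $j$.
\item[(iii)] $2\sigma+B(x,z)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize so that $t=R^r$. Replace $x'$ by $(x'+\epsilon w)(1-\epsilon c)^{\lfloor r\rfloor}$. Here $c\ge0$, and $w$ is locally bounded with $w(r+1)=Rw(r)$ and $x'+\epsilon w\ge0$ for small $\epsilon>0$. This gives a loop of ratio $R(1-\epsilon c)$. Let $\dot\sigma$ be the first variation of $\sigma$.

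If $\dot\sigma$ were positive at all zeros of $\sigma$ in $[0,1]$, we could take $c>0$ and obtain a feasible loop of smaller ratio. By the Hahn--Banach theorem, there is therefore a probability measure $\mu_0$ on these zeros with $\int\dot\sigma\,d\mu_0\le0$ for all $(w,c)$. Let $\mu$ be the sum over $k\in\mathbb Z$ of $R^{-2k}$ times the translate of $\mu_0$ by $k$. Put
\[
m(r)=\mu([r,\infty)),\qquad\tau=-\log m,\qquad z(r)=\frac1{m(r)}\int_r^\infty mx'.
\]

For $c=0$, Fubini's theorem and self-similarity give $\int\dot\sigma\,d\mu_0=\int_0^1m\,w\cdot\psi$. So $\psi\le0$ and $\psi\cdot x'=0$ almost everywhere. For $w=0$ and $c=1$,
\[
\dot\sigma(r)=\sum_{k\le0}\big(2\sigma(k)+B(x(k),x(r)-x(k))\big),
\]
and $\int\dot\sigma\,d\mu_0$ is the value of $m(2\sigma+B(x,z))$ at $0$. This function has derivative $m\,\psi\cdot x'=0$, which proves (iii).

Finally, use a multiple of $r+\tau$ as the parameter. At each atom of $\mu$, insert an interval on which $\tau$ increases while $x$ and $mz$ are constant. There $m\psi_j$ is affine in $m$ with slope $\ell_j$, so $\psi\le0$ persists. Since $\sigma$ vanishes at the atom, some $j$ with $\ell_j\le0$ at the atom is used arbitrarily shortly before it. This $j$ has $\psi_j=0$ on the whole inserted interval. Thus (ii) holds everywhere.
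\end{proof}

These conditions have a useful \emph{duality}: reverse the parameter and the order of the symbols, and replace $(x,z,\tau)$ by $(e^{-\tau}z,e^{-\tau}x,-\tau)$. This turns $\psi$ into $e^{-\tau}\psi$ and, since $\psi\cdot x'=0$, turns $\sigma$ into $e^{-2\tau}\sigma$. So the dual is a feasible loop satisfying Lemma \ref{pmp}.

Call $j$ \emph{active} when $\psi_j=0$. Differentiating $\psi_j$ shows that
\begin{equation}\label{active}
\ell_j\tau'=\sum_{i<j}x_i'-\sum_{i>j}x_i'\qquad\text{when $j$ is active.}
\end{equation}
We use the following notation, chosen to match Section \ref{lb}:
\begin{gather*}
T=\sum_jz_j,\quad s=\theta t,\quad d=\theta(t+T),\quad\kappa=\theta T/d,\quad y=\tfrac12-\kappa,\\
L=x_1+x_2,\quad H=x_3+x_4,\quad Z=z_3+z_4,\\
U=\max(x_1,z_2),\quad V=\max(x_3,z_4),\quad D=x_1-z_2,\quad E=x_3-z_4.
\end{gather*}
Then $\psi=(Z+z_2-d,\ Z+x_1-d,\ L+z_4-d,\ L+x_3-d)$. If $1$ is active, then $\kappa\ge\theta$. If $4$ is active, then $\kappa\le1-\theta$ and $\ell_4=\theta T>0$. Up to the factor $e^{-\tau}$, duality exchanges $U,L,D,s$ with $V,Z,-E,\theta T$.

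\begin{lemma}\label{basic}
(a) In an interval where $\sigma>0$, once $j$ has been active no smaller symbol is used. The symbol $4$ is never used in such an interval.

(b) Every symbol is used in each period, and $\ell_3>0$ somewhere.
\end{lemma}

\begin{proof}
(a) Here $\tau$ is constant, so the interval is bounded and $(\psi_{j+1}-\psi_j)'=x_j'+x_{j+1}'$. This gives the first claim. After a use of $4$ only $4$ could be used, and $\sigma$ could never return to $0$.

(b) Average over a period with weight $e^{-\tau/2}d\tau$. By (i), $x$ and $z$ have the same average $\bar x$. So $\psi_j\le0$ gives $\bar x_j\ge(1-2\theta)\bar t$, and hence $\bar L>\theta\bar t$.
\end{proof}

\subsection{Equations of Motion}

Call a point \emph{regular} if a low and a high symbol are both active. There $L=d-V$ and $Z=d-U$, and (iii) gives
\begin{equation}\label{energy}
U(U-|D|)+V(V-|E|)+(d-U)(d-V)\le\kappa(1-\kappa)d^2/\theta.
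\end{equation}
In particular $(D,E)\ne(0,0)$, since otherwise the left side is at least $\frac23d^2$.

On an interval of regular points, \eqref{active} bounds $t'$ by a multiple of $\tau'$, so we take $\tau$ as the parameter. Then $d'=\theta T=d-s$, and (i) gives
\begin{equation}\label{motion}
\begin{aligned}
L'&=d'-V',&H'&=s-U+U',&d''&=d'-\theta t',\\
D'&=L'-U+D^+,&E'&=H'-V+E^+,&t'&=d-U+U'-V'>0.
\end{aligned}
\end{equation}
Here $0\le U'\le U$, with $U'=U$ if $D<0$ and $U'=0$ if $D>0$. The same holds for $V$ and $E$.

An \emph{arc} is a maximal interval of regular points with a fixed set of active symbols, and we name it by that set. For example, $D<0<E$ on a $14$-arc, and $D=0<E$ on a $124$-arc. An arc with three symbols may be a single point. Almost everywhere on the set $D=0<E$, \eqref{motion} gives
\begin{equation}\label{sing}
U=d',\qquad t'=\frac d{1+\theta},\qquad U'=d'-\theta t',\qquad\kappa'=\kappa(1-\kappa)-\frac\theta{1+\theta}<0.
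\end{equation}

Everything is homogeneous, so we often rescale to make $d=1$ at a chosen point. Put
\[
\Phi(y)=1-(\tfrac14-y^2)(1+\tfrac1\theta)\ge0.0915+3.63y^2,
\]
and note that $2\sqrt{\Phi(y)}>0.583+y$ for all $y$. With $d=1$, two special cases of \eqref{energy} are
\begin{align}
E=0<D,\ U+V=s&\ \Longrightarrow\ U(\tfrac12+y-U+D)\ge\Phi(y)\ \Longrightarrow\ D>0.083,\label{e1}\\
D=0<E,\ U=\kappa&\ \Longrightarrow\ Vz_3=V(\tfrac12+y-V+E)\ge\Phi(y)\ \Longrightarrow\ E>0.083.\label{e2}
\end{align}
Upper bounds on $|D|$ and $|E|$ come from the fact that they must return to zero. Let
\[
P(m,k,l)=\max_{r\ge0}\,(mr-kr^2/2-lr^3/6).
\]

\begin{lemma}\label{return}
(a) Suppose that $E>0$ at some point, and that all points from there to the next zero of $E$ are regular with $D\ge0$. Let $\Delta=U+V-s$ and $0<c\le\theta Z$. Then $\Delta>0$ and $E\le\Delta-c(1-e^{-\Delta/c})$.

(b) Suppose that all points are regular. If $E<0$, $K=V-\theta L$, and $K+\theta s>0$, then $|E|\le P(s-V,K,K+\theta s)$. If $D>0$, $K=U-\theta Z$, and $K+\theta d'>0$, then $D\le P(d'-U,K,K+\theta d')$.
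\end{lemma}

\begin{proof}
(a) Let $\rho(\Delta)$ be the stated bound for $\Delta>0$, and $0$ otherwise. Up to the next zero of $E$, the function $Z$ is nondecreasing, $E'=E-\Delta+U'$, and $\Delta'=(1-\theta)U'-\theta Z$. Since $0\le\rho'\le1$ and $c\rho'=\Delta^+-\rho$, we get $(E-\rho(\Delta))'\ge E-\rho(\Delta)$. So if $E>\rho(\Delta)$, then $E$ never vanishes.

(b) While $E<0$ we have $E'\le s-V$, $(s-V)'\le-K$, and $K'=K+\theta s$. The last quantity increases once it is positive. Integrating three times proves the first claim, and the second is its dual.
\end{proof}

\subsection{The Constraint Is Always Tight}

\begin{lemma}\label{tight}
Everywhere $\ell_2<0<\ell_3$ and $\sigma=0$. Every point is regular, with $U<s$ and $V<d'$.
\end{lemma}

\begin{proof}
It suffices to prove that $\ell_3>0$. Indeed, its dual is $Z>\theta T$, which with $\psi_2\le0$ gives $\ell_2<0$. Lemma \ref{basic}(a) then gives $\sigma\equiv0$. On an interval where $\sigma=0$, the active symbols cannot all have $\ell_j$ of the same strict sign, as this would force $t'=0$ and then $\tau'=0$ by \eqref{active}. So every point is regular, and the last two inequalities restate $Z>\theta T$ and $L>s$.

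\emph{Step 1.} If $3$ is inactive, then $\ell_3'=L'-\theta t'\ge0$. This is clear unless $4$ is used. In that case $\sigma=0$, so there is a least active low symbol $i$. Then \eqref{active} gives $L'=\theta T\tau'$ and $t'\le(\ell_4-\ell_i)\tau'\le T\tau'$.

If $3$ is active, then $\ell_3'\le\ell_3^+\tau'$. Since $L'=x_4'+\ell_3\tau'$, this is clear unless both $4$ and a low symbol $i$ are used. In that case the active set is $\{i,3,4\}$, and \eqref{active} gives $\ell_i+x_3=0$. Differentiating, $x_3'=\theta t'$. So $2L'=(1-\theta)t'+\ell_3\tau'$, and the claim follows from $\theta>\frac13$.

We show below that for some $\eta>0$, every maximal interval $J$ on which $3$ is inactive begins with $\ell_3\ge\eta d$. It follows that $3$ is active wherever $\ell_3/d$ is small. By Gronwall's inequality, $\ell_3\le0$ at one point then implies $\ell_3\le0$ forever, contrary to Lemma \ref{basic}(b).

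\emph{Step 2.} Suppose that $J$ begins with $\ell_3<\eta d$, where $\eta$ is so small that $\ell_2<0$ there. As long as $\ell_2<0$ or $2$ is inactive, Lemma \ref{basic}(a) gives $\sigma=0$ in $J$. These points are therefore regular, with $E>0$ and $V$ constant. The bounds $x_1\le U<s$ below show that this covers all of $J$. At the start $E=0$, and $E$ becomes positive, so $s\ge V$ throughout $J$.

On a $14$-arc in $J$, $E$ increases and $e^{-\tau}D'=e^{-\tau}(d'-U)$ decreases. So the arc ends with $D=0$, and $D'>0$ along it. Such an arc can therefore occur only at the start of $J$.

Suppose that $D>0$ at the start. Then $s\ge U+V$ there. While $U<s$, either $U'=0$, or \eqref{sing} holds with $\kappa<\frac12$. In both cases $U'\le\theta t'=s'$. So $s\ge U+V$ persists and $E$ increases forever, which is impossible.

Thus $J$ starts with a $14$-arc, of length $\alpha$ say. Normalize its start to $\tau=0$ and $d=1$, and let $y$ denote its value there. We suppress errors $O(\eta)$, since all the contradictions below are strict. At the start $\theta\le\kappa\le V\le1-\kappa$, so $0\le y\le0.1203$. On the arc $d=e^{\tau/2}\cos\omega\tau-yv(\tau)$, and $\kappa\ge\theta$ gives $\alpha\le0.9$. At its end $U\le d'<s$. The arc is followed by a $124$-arc, on which $\kappa$ decreases, and then by a $24$-arc, on which $d'$ and $D$ increase. So $U<s$ and $D\ge0$ for the rest of $J$.

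\emph{Step 3.} At the start of $J$, \eqref{energy} gives
\[
Ux_2\ge1-V(1-V)-\kappa(1-\kappa)/\theta\ge0.0915+2.6y^2.
\]
At time $\alpha$ we have $x_1=U(0)e^\alpha$ and $x_1+x_2=d-V$. Hence
\begin{equation}\label{star}
x_2+\frac{(0.0915+2.6y^2)e^\alpha}{x_2}\le e^{\alpha/2}\cos\omega\alpha-\tfrac12+y(1-v(\alpha)).
\end{equation}
The left side is at least $e^{\alpha/2}(0.6049+7.8y^2)$. If $\alpha\le0.55$, the right side is at most
\[
e^{\alpha/2}\big(0.5+0.25\alpha-0.12\alpha^2+y(1-1.4\alpha)\big).
\]
Maximizing over $y$ gives $0.6049\le0.5+0.25\alpha-0.12\alpha^2+(1-1.4\alpha)^2/31<0.604$. So $\alpha>0.55$, and $1-v(\alpha)<0.29$.

If $x_2\le0.34$, then \eqref{star} gives $e^{\alpha/2}\cos(0.36\alpha)-0.269e^\alpha\ge0.838$. But this function is concave on $[0.55,0.9]$ with maximum below $0.834$. So $x_2>0.34$.

At time $\alpha$ we have $d'\le e^{\alpha/2}(\frac12\cos\omega\alpha-\omega\sin\omega\alpha)<0.564$. Thus $\Delta=d'-x_2<0.224$ and $\theta Z=\theta(V+x_2)>0.273$, and Lemma \ref{return}(a) gives $E(\alpha)<0.072$. On the $14$-arc, however, $E'=E+s-V$ and $s'=\theta d\ge\theta(1+\theta\tau)$. Therefore
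\[
E(\alpha)\ge\theta(e^\alpha-1-\alpha)+\theta^2(e^\alpha-1-\alpha-\alpha^2/2)>0.074,
\]
a contradiction.
\end{proof}

\subsection{The Order of the Arcs}

From now on \eqref{motion} holds everywhere, and $L',H'>0$.

\begin{lemma}\label{no234}
No $23$-arc begins with $E=0$ and $s=U+V$, and ends with $D=0$.
\end{lemma}

\begin{proof}
Suppose that $(0,r_0)$ is such an arc, with $d(0)=1$. In this proof $a,b,\delta,\kappa,y$ denote the values of $U,V,D,\kappa,y$ at $0$. Thus $a+b=\frac12+y$ and $\kappa-b=a-2y>0$. By \eqref{e1},
\begin{equation}\label{need}
a(b+\delta)\ge0.0915+3.63y^2\qquad\text{and}\qquad\delta>0.083.
\end{equation}
On the arc, $x_2=d-U-V$ solves \eqref{ode}, so $x_2=\kappa v'-bv$ and $r_0<\pi/\omega$. Let $v_1$ and $v_2$ be the first and second integrals of $v$ from $0$. At time $r\le r_0$,
\begin{gather*}
M:=s-V=a-b(e^r-1)+\theta(\kappa v-bv_1),\qquad|E|=b(e^r-1-r)-\theta(\kappa v_1-bv_2),\\
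K:=V-\theta L=be^r-\theta(a+\kappa v'-bv).
\end{gather*}

We claim that $r_0\ge r$ implies $y<y_r$, for each row of the following table. The last five columns are bounds at $(y,a)=(y_r,a_r)$, and $P_0=P(\kappa-a,\,a-\theta(1-a),\,a-\theta b)$.
\[
\begin{array}{ccc|c|cccc}
r&y_r&a_r&P_0\le&M\le&K\ge&|E|\ge&P(M,K,K+0.18)\le\\\hline
0.75&0.064&0.303&0.081&0.156&0.220&0.044&0.043\\
1&0.04&0.318&0.077&0.162&0.206&0.055&0.048\\
1.5&0.01&0.335&0.076&0.169&0.236&0.058&0.047
\end{array}
\]
Suppose that $y\ge y_r$. Increasing $y$ or $a$ decreases $P_0$, so if $a\ge a_r$, then Lemma \ref{return}(b) at time $0$ contradicts $\delta>0.083$. Increasing $y$ or decreasing $a$ decreases $M$ and increases $K$ and $|E|$. So if $a\le a_r$, then Lemma \ref{return}(b) fails at time $r$, where $\theta s>0.18$. This proves the claim.

Next, integrating the equation for $D$ gives
\begin{equation}\label{delta}
\delta=2y(1-e^{-r_0})+\int_0^{r_0}e^{-\tau}\big(\theta\kappa v-(\kappa-b)(v'-1)\big)\,d\tau.
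\end{equation}
The ratio $(v'-1)/v=1-\theta v_1/v$ decreases, so the integrand can change sign only from negative to positive. Hence, for $r_0\le r\le1.5$,
\[
b+\delta\le\tfrac12+y-a+2y^+(1-e^{-r})+\big(\theta\kappa I_r-(a-2y)J_r\big)^+,
\]
where $I_r=\int_0^re^{-\tau}v$ and $J_r=\int_0^re^{-\tau}(v'-1)$. Multiplying by $a$ and maximizing over $a$ gives
\[
\sqrt{a(b+\delta)}\le
\begin{cases}
\max(0.25+1.03y^+,\ 0.248+1.084y^+)&\text{if }r_0\le0.75,\\
\max(0.25+1.14y^+,\ 0.248+1.21y^+)&\text{if }r_0\le1,\\
0.251+1.38y^+&\text{if }r_0\le1.5.
\end{cases}
\]
These bounds contradict \eqref{need} for all $y$, for $y<0.064$, and for $y<0.04$, respectively. By the claim, we must have $r_0>1.5$ and $y<0.01$.

Lemma \ref{return}(b) gives $M\ge0$ at time $1.5$: if $M<0$, then $K>0$, and the bound there is $0$. So $b\le0.194+0.03\kappa$. Since $\int_0^{r_0}e^{-\tau}v_1\le I_{r_0}\le4$, the integral in \eqref{delta} is at most $4(\theta\kappa-(1-\theta)(\kappa-b))^+\le0.056$. Then $a(b+\delta)\le a(0.586-a)<0.086$, again contradicting \eqref{need}.
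\end{proof}

\begin{lemma}\label{cycle}
A period consists of six arcs, in the order $14$, $124$, $24$, $23$, $13$, $134$.
\end{lemma}

\begin{proof}
First, $U\le d'$ everywhere. Where $D<0$, the function $e^{-\tau}(d'-U)$ decreases and $D'\le d'-U$, and $D$ must return to zero. An interval with $D>0$ must start with $d'\ge U$, and on it $U$ is constant and $d''=\theta(T-t')\ge0$. Almost everywhere on $D=0$ we have $d'-U=V'\ge0$. Dually, $V\le s$.

Consequently $D$ is nondecreasing while $E>0$, and $E$ is nondecreasing while $D<0$. A maximal interval with $E>0$ therefore ends with $D>0$. It starts with $D<0$, for otherwise $s\ge U+V$ at its start, and $D$ and $E$ increase forever. So it consists of arcs $14$, $124$, $24$. Dually, a maximal interval with $D<0$ consists of arcs $13$, $134$, $14$.

Now take a maximal interval with $D>0$ that contains a zero of $E$. It ends with $E<0$. At its last zero of $E$ we have $E'=s-U-V<0$ by Lemma \ref{no234}, so this zero ends a $24$-arc. The interval therefore consists of arcs $24$, $23$. Dually, a maximal interval with $E<0$ that contains a zero of $D$ consists of arcs $23$, $13$. Hence the arcs follow the stated cycle. A period contains finitely many cycles, say $n$, because $(D,E)$ avoids the origin.

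Consider the closed, piecewise smooth plane curve $(x_1/L,\,x_3/H)$. On the six arcs its velocity has the signs
\[
(+,-),\quad(*,-),\quad(-,-),\quad(-,+),\quad(+,+),\quad(+,*),
\]
where $*$ is unspecified. Its rotation index is thus $-n$. A simple closed curve has index $\pm1$ by Hopf's theorem \cite{Hopf}. So if $n\ge2$, the curve takes the same value at times $\tau_1<\tau_2<\tau_1+2h$.

Over a period, $L$ and $H$ both grow by the factor $R$. Hence on one of $[\tau_1,\tau_2]$ and $[\tau_2,\tau_1+2h]$, $L$ grows by a factor $R_1\in(1,R)$ and $H$ grows by a factor at most $R_1$. Follow that piece, and then add high symbols along a straight segment until reaching $R_1$ times its initial point. We have $\ell_3>0$ at both ends of the segment, and hence along it, so $\sigma$ never decreases. Repeating this path at all scales gives a feasible loop of ratio $R_1<R$. Therefore $n=1$.
\end{proof}

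\subsection{Symmetry}

Let $\alpha_0,\gamma,\beta_0$ be the lengths of the arcs $14$, $124$, $24$. Put
\[
\lambda=\int_{124}U'/U,\qquad\lambda^*=\int_{134}(1-V'/V).
\]

\begin{lemma}\label{short}
We have $\lambda,\lambda^*<\alpha_0\le1.86$, $\beta_0\le1.83$, and $h=\alpha_0+\gamma+\beta_0+\lambda^*<\pi/\omega$.
\end{lemma}

\begin{proof}
On the $14$-arc, $\theta\le\kappa\le1-\theta$ and $\kappa'\le-\omega^2$, so $\alpha_0\le1.86$. On the $24$-arc, $s'=\theta Z\ge\theta s$. This arc starts with $U+V<2s$ and ends with $s<U+V$, so $\beta_0\le(\log2)/\theta\le1.83$.

Suppose that $\gamma>0$. On the $124$-arc, $U=d'<s$, so $\theta\le\kappa<\frac12$, and \eqref{sing} gives $\lambda\le0.45\gamma$. At its end, \eqref{e2} and Lemma \ref{return}(a) with $c=0.189d$ give $\Delta>0.2d$, that is, $V/d>0.2+2y$. Since $V/d<\frac12$ everywhere, $\alpha_0+\gamma\le(\log2.5)/\theta<2.42$.

Normalize $d=1$ at the start of the $124$-arc. Since $y$ increases along this arc, we have $s-V\le\frac12-0.2e^{\theta\gamma}$ at its start. At time $r$ earlier on the $14$-arc, $s$ is smaller by at least $\theta(1-e^{-r})$. If $\lambda\ge\alpha_0$, then $\theta\gamma\ge0.84\alpha_0$. Integrating $E'=E+s-V$ over the $14$-arc then gives
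\begin{align*}
E&\le(\tfrac12-0.2e^{0.84\alpha_0})(e^{\alpha_0}-1)-\theta(e^{\alpha_0}-1-\alpha_0)\\
&\le0.3\alpha_0-0.2\alpha_0^2-0.16\alpha_0^3<0.081,
\end{align*}
contrary to \eqref{e2}. So $\lambda<\alpha_0$, and dually $\lambda^*<\alpha_0$.

Finally, $\oint V'/V=h$ gives $h=\oint(1-V'/V)=\alpha_0+\gamma+\beta_0+\lambda^*<7<\pi/\omega$.
\end{proof}

Let $W=(Y,a,b)=e^{-\tau/2}(d,U,V)$. By \eqref{motion}, this periodic triple satisfies \eqref{Y}. Put $\alpha=\alpha_0+\lambda+\lambda^*<h$, and choose the origin so that the $14$-arc is $(-\frac\alpha2+\lambda^*,\frac\alpha2-\lambda)$. It contains $0$ by Lemma \ref{short}. Off the $124$-arc, $a$ is a constant multiple of $\Lambda(\tau)$. Off the $134$-arc, $b$ is a constant multiple of $\Lambda(-\tau)$.

\begin{lemma}\label{sym}
We have $Q(W)=0$, $b(\tau)=a(-\tau)$, and $Y(\tau)=Y(-\tau)$.
\end{lemma}

\begin{proof}
Substituting \eqref{motion} into \eqref{bil} and integrating by parts gives
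\[
Q(W,\tilde W)=-\oint e^{-\tau/2}\big(D\tilde a'+\tfrac12|D|\tilde a+E\tilde b'+\tfrac12|E|\tilde b\big).
\]
This vanishes for $\tilde W=W$. It is nonpositive when $\tilde W$ is the reflection of $W$, since then $|\tilde a'|\le\tilde a/2$ and $|\tilde b'|\le\tilde b/2$. For the reflection we thus have $Q(W-\tilde W)\ge0$.

Write $\eta(\tau)=Y(\tau)-Y(-\tau)$, $w(\tau)=a(\tau)-b(-\tau)$, and
\[
\langle w_1,w_2\rangle=\oint w_1(-\tau)\,(w_2/2-w_2')(\tau)\,d\tau.
\]
This bilinear form is symmetric. Since $W-\tilde W$ satisfies \eqref{Y},
\[
0\le Q(W-\tilde W)=-\frac1\theta\oint(\eta'^2-\omega^2\eta^2)+2\langle w,w\rangle-2\oint w^2.
\]
As $\eta$ is odd and $h<\pi/\omega$, Wirtinger's inequality gives $\oint w^2\le\langle w,w\rangle$.

We have $w=c\Lambda+w_0$ for a constant $c$, where $w_0$ is supported on the $124$-arc and the reflected $134$-arc. Both lie in $[0,h-\alpha/2]$, so $\langle w_0,w_0\rangle=\langle w_0,\Lambda\rangle=0$. Now \eqref{ag} gives
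\[
0\ge\oint w^2-\langle w,w\rangle=\int_0^{h-\alpha/2}w^2+c^2e^{-h}\big(e^\alpha-2-(\alpha-1)e^{\alpha/2}\big).
\]
The last bracket vanishes at $\alpha=0$ and is strictly increasing. So $c=0$ and $w=0$. Uniqueness in \eqref{Y} gives $\eta=0$.
\end{proof}

\subsection{Completing the Proof}

By Lemma \ref{sym}, the $14$-arc is $(-\tau_1,\tau_1)$ with $\tau_1=\alpha_0/2$, and $Y=Y(0)\cos\omega\tau$ on it. At its start $z_3=d-U-V$, and $z_3'=z_3$ along it. Normalize $d=1$ at its end. There
\[
y=\omega\tan\omega\tau_1,\qquad U\le\kappa,\qquad V=Ue^{-\tau_1},\qquad z_3=(1-U-V)e^{\tau_1},
\]
and \eqref{energy} becomes
\begin{equation}\label{last}
U\big(2-U(2+e^{-\tau_1})\big)+\kappa(1-\kappa)/\theta\ge1.
\end{equation}

We first show that $\gamma=0$. Otherwise $U=\kappa$, and the left side of \eqref{last} is
\[
(\tfrac14-y^2)(2+\tfrac1\theta)-(\tfrac12-y)^2e^{-\tau_1}.
\]
For $\tau_1\le0.3315$ this is largest at $\tau_1=0.3315$ and $\theta=0.3797$, where it is less than $0.99998$. So $\tau_1>0.3315$, which gives $y>0.0432$ and $V/d<0.32792$. Both bounds persist along the $124$-arc.

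Normalize $d=1$ at the end of that arc. By \eqref{e2}, after time $r$ on the $24$-arc,
\[
E=V+z_3-Z\ge V+\frac{\Phi(y)e^r}{V}-(\tfrac12+y)u(r)-(\tfrac12-y)v(r),
\]
where $y$ is taken at $r=0$. For $r\le0.1$ we have $E>0$, because $E(0)>0.083$ and $E'\ge-V$. For $0.1\le r\le1.83$, the right side decreases with $V$ and increases with $y$ and $\theta$. Taking $\theta=0.3797$ in $u$ and $v$, we get
\begin{equation}\label{test}
e^{-r}E\ge0.29997-e^{-r}\big(0.5432u(r)+0.4568v(r)-0.32792\big)>0.0001.
\end{equation}
So the $24$-arc cannot end by time $1.83$, contrary to Lemma \ref{short}. Hence $\gamma=0$. By symmetry the $134$-arc is also a point, and $W$ is a multiple of the standard triple with $\alpha=\alpha_0$ and $\beta=\beta_0$.

It remains to show that $h\le\frac32$. If $U\ge0.46$ in \eqref{last}, then $y\le0.04$ and $\tau_1\le0.3085$. The left side is then at most $0.3414+0.6585<1$. So $U<0.46$. Scaling $W$ to be standard, we get $Y(0)\ge Y(\tau_1)>1/0.46$. By \eqref{Y}, $Y(\tau)\ge Y(0)\cos\omega\tau$ for $|\tau|\le h$. Comparing means gives
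\[
\sin\omega h<\frac{0.92\,\theta}{\omega}(1-e^{-h/2})<0.97(1-e^{-h/2}).
\]
The function $\sin(0.36h)-0.97(1-e^{-h/2})$ is positive at $1.5$ and increasing on $[1.5,3.7]$. Since $h=\alpha_0+\beta_0<3.7$, we conclude that $h<\frac32$.

Lemmas \ref{QF} and \ref{sym} now give $F(\theta,\alpha,\beta)=0$ with $\alpha+\beta<\frac32$. This contradicts $\theta>\theta^*$, and together with Theorem \ref{lower} it proves Theorem \ref{upper}. \qed

\section{Appendix}

The bounds in Lemma \ref{no234} use the following rounded values, together with $\theta I_r=1-e^{-r}v'(r)$ and $J_r=e^{-r}(v(r)+1)+I_r-1$.
\[
\begin{array}{c|cccc|cccc}
&\multicolumn{4}{c|}{\theta=0.3797}&\multicolumn{4}{c}{\theta=0.382}\\
r&v&v'&v_1&v_2&v&v'&v_1&v_2\\\hline
0.75&1.0780&1.9412&0.3602&0.0848&1.0778&1.9402&0.3602&0.0848\\
1&1.6133&2.3496&0.6945&0.2138&1.6127&2.3474&0.6944&0.2138\\
1.5&3.0233&3.3272&1.8333&0.8164&3.0206&3.3206&1.8324&0.8162
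\end{array}
\]
Three evaluations need more digits. In each, $\theta=0.3797$ and $\omega\approx0.3601389$.
\begin{enumerate}
\item The fraction in $F(0.3797,0.6,0.6)$ is $0.5783047/0.1508403\approx3.83389$. The terms subtracted from it total $3.83341$.
\item At $\tau_1=0.3315$ we have $y\approx0.0432010$. The left side of \eqref{last} with $U=\kappa$ is $1.149767-0.149790=0.999977$.
\item The term subtracted in \eqref{test} is unimodal, because $e^r$ times its derivative is decreasing. Its maximum is $0.29980$, near $r=0.832$.
\end{enumerate}

\begin{thebibliography}{9}
\bibitem{CEH} J. Czipszer, P. Erd\H{o}s, A. Hajnal, Some extremal problems on infinite graphs, \emph{Publ. Math. Inst. Hung. Acad. Sci. Ser. A} 7 (1962), 441--457.
\bibitem{DR} A. Dudek, V. R\"odl, On the Tur\'an properties of infinite graphs, \emph{Electron. J. Combin.} 15 (2008), \#R47.
\bibitem{Hopf} H. Hopf, \"Uber die Drehung der Tangenten und Sehnen ebener Kurven, \emph{Compositio Math.} 2 (1935), 50--62.
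\bibitem{PT} X. Peng, C. Timmons, A path Tur\'an problem for infinite graphs, arXiv:1512.06371.
\bibitem{PMP} L. S. Pontryagin, V. G. Boltyanskii, R. V. Gamkrelidze, E. F. Mishchenko, \emph{The Mathematical Theory of Optimal Processes}, Interscience, 1962.
\end{thebibliography}

\end{document}
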